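# Markovian avoidance couplings of almost $n$ random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** An avoidance coupling moves several simple random walks on one graph in turn, so that no two ever meet. It is Markovian if each move depends only on the current positions. On the complete graph with $n$ vertices, Angel, Holroyd, Martin, Wilson and Winkler constructed Markovian avoidance couplings of order $n/\log n$ walkers, and it has remained open whether a linear number is possible for general $n$. We show that for all large $n$, every number of walkers up to $n-300n^{2/3}$ is possible, with or without loops. The proof adapts the two-step description of Metropolis–Hastings couplings due to O'Leary and Wang. We use the joint law of acceptance indicators first to prevent collisions, and then to record the hidden state of the coupling in the positions of the walkers.

## 1. Introduction

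Most couplings of Markov chains are designed to bring the chains together [9], but couplings can also keep them apart. This use has been studied for reflected Brownian motion [4] and for random walks on graphs [1, 2, 3, 5, 7]. Angel, Holroyd, Martin, Wilson and Winkler [1] introduced *avoidance couplings*, in which walkers move in a fixed cyclic order and never collide, although each one viewed alone is a simple random walk. Suggested applications include programs that scan the same ports and transmitters that share a set of frequencies [1, 3, 5].

Particular attention has gone to *Markovian* couplings, in which a walker chooses its move from the current positions alone. This is a real restriction: two walkers on the looped triangle have an avoidance coupling but no Markovian one [1]. On the complete graph, Markovian couplings of a linear number of walkers were known for special values of $n$. For general $n$ the best result was of order $n/\log n$ [1]. Feldheim [5] reached a linear number for every $n$, but his construction uses a hidden random labeling of the vertices and is not Markovian. Bates and Sauermann [3, Section 2.1] record as an open problem the construction of Markovian couplings of a linear number of walkers for general $n$.

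In this paper we solve that problem, with the best possible leading constant. For all large $n$, we construct Markovian avoidance couplings of any number of walkers up to $n-O(n^{2/3})$. Thus the Markov property costs nothing to first order.

Our method comes from the work of O'Leary and Wang [10] on Metropolis–Hastings kernels. They show that the couplings of such a kernel are exactly the combinations of a proposal coupling with a suitable coupling of acceptance indicators. Each indicator must have the correct conditional mean given the current states and its own chain's proposal, and the joint law is otherwise free. They obtain the acceptance probabilities by prescribing the mass to be accepted and taking its Radon–Nikodym derivative with respect to the proposal law.

We do not apply their theorem directly, since our walkers must have the correct law given their own histories rather than given the joint state. We use its design. We couple the proposals rigidly and correct each walker's law by a Radon–Nikodym acceptance rule. Conflicting acceptances are made mutually exclusive. Finally, pairs of walkers are offered a swap, which each pair accepts with probability one half. Each pair sees independent fair coins, while jointly the swap indicators spell out the entire state of the construction.

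Section 2 states the main result and constructs a family of avoidance couplings. Section 3 selects a Markovian member of this family. Section 4 discusses consequences and remaining questions.

## 2. Two-step avoidance couplings

In this section we divide the vertices into arcs and construct a coupling in two stages. Lemma 2.6 assigns an arc to each walker by proposals and acceptances. Lemmas 2.7 and 2.8 then choose vertices within the arcs.

### 2.1. Notation and setting

Let $K_n$ be the complete graph on $n$ vertices, and let $K_n^*$ be the same graph with a loop at each vertex. We identify the vertex set with $\mathbb Z_n$ and write $d$ for circular distance. We write $u_+=\max(u,0)$ and use $\oplus$ for addition modulo 2.

**Definition 2.1.** An *avoidance coupling* of $k$ walkers on $K_n$ or $K_n^*$ is a process $X(t)=(X_1(t),\dots,X_k(t))$, $t\ge0$, such that each $X_i$ is a simple random walk and, almost surely,
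$$X_i(t)\ne X_{i'}(t)\quad\text{and}\quad X_i(t+1)\ne X_{i'}(t)\qquad\text{for all } i<i' \text{ and } t\ge 0. \tag{1}$$
It is *Markovian* if the conditional law of $X_i(t+1)$, given $X(0),\dots,X(t)$ and $X_1(t+1),\dots,X_{i-1}(t+1)$, is a function only of $i$ and the current configuration
$$\big(X_1(t+1),\dots,X_{i-1}(t+1),X_i(t),\dots,X_k(t)\big).$$

This is the definition of [1], and it is the strongest of the Markov properties compared in [3]. In particular, the rule may not depend on $t$. As in [1], we are free to choose the joint law of the initial positions.

### 2.2. Main result

Angel et al. [1, Theorem 6.1] give Markovian couplings of $(n-1)/2$ walkers on $K_n$ when $n-1$ is a power of two. For general $n$ they prove the following [1, Theorem 7.1]: a Markovian avoidance coupling of $k$ walkers exists on $K_n$ for every $k\le n/(56\log_2n)$, and on $K_n^*$ for every $k\le n/(8\log_2n)$. Feldheim's coupling [5] has $\lceil n/4\rceil$ walkers and is not Markovian. In the other direction, no avoidance coupling on either graph has more than $\lceil n-\log n\rceil$ walkers when $n\ge3$ [3, Theorem 1.2].

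**Theorem 2.2.** *There is an $n_0$ such that for all $n\ge n_0$ and all $1\le k\le n-300n^{2/3}$, both $K_n$ and $K_n^*$ admit a Markovian avoidance coupling of $k$ walkers.*

There are two difficulties. When few vertices are vacant, a walker must usually step onto a vertex that another walker has just left. Yet it must also return to each recently visited vertex with exactly the right probability. Arranging these returns takes information about the past, and this is the second difficulty, since a Markovian coupling has no memory beyond the current positions.

We address the first with a construction that needs only $O(n^{2/3}\log n)$ bits of memory and leaves one binary choice per pair of walkers in each round. We address the second by storing the memory in those choices.

### 2.3. Arc schedules

Throughout, $n$ is large enough that $a:=\lfloor n^{1/3}/13\rfloor\ge520$. Set
$$m=\lfloor n/(2a)\rfloor,\qquad g=a-21,\qquad R=2a .$$
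Cut $\mathbb Z_n$ into $M=\lceil n/a\rceil$ *arcs* of consecutive vertices, each of size $a-1$ or $a$. Two vertices at distance at least $a$ lie in different arcs. Choosing first a cluster and then a vertex in it is a device also used in [1, Section 4].

We will couple $2mg$ walkers, where
$$2mg\ge(n/a-2)(a-21)\ge n-21n/a-2a\ge n-300n^{2/3}. \tag{2}$$
Label them $i=(j,x,y)$, with $1\le j\le g$, $0\le x<m$ and $y\in\{0,1\}$, and let them move in lexicographic order. We call $j$ the *group* of the walker and $(j,x)$ its *pair*.

The arc containing a simple random walk on $K_n$ is a Markov chain with kernel
$$\kappa(c,c')=\frac{|c'|-1(c=c')}{n-1}.$$

**Definition 2.3.** An *arc schedule* assigns to each walker $i$ and time $t\ge0$ a random arc $C_i(t)$ and a role, either *resident* or *visitor*, so that:

1. Each sequence $(C_i(t))_{t\ge0}$ is a Markov chain with kernel $\kappa$.
2. At any time, residents from the same group are in different arcs.
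3. A resident of $c$ at time $t$ was not in $c$ at time $t-1$, and was not a resident of $c$ at any of the times $t-R,\dots,t-1$.
4. If different walkers are visitors of the same arc at times $t$ and $t'$, then $|t-t'|\ge2$.

Almost all walkers will be residents. Visitors account for the quick returns to an arc that Condition 3 forbids to residents.

### 2.4. Existence of an arc schedule

We begin with the acceptance rule. It realizes the usual maximal coupling of two distributions [9] when the residual distribution can be reached only through an occasional second proposal.

**Lemma 2.4.** *Let $p\neq\mu$ be probability vectors on a finite set. Put*
$$\varepsilon=\sum_v(\mu(v)-p(v))_+,\qquad \nu=\frac{(\mu-p)_+}{\varepsilon},\qquad r(w)=\Big(1-\frac{\mu(w)}{p(w)}\Big)_+\ \text{ when } p(w)>0 .$$
*Let $D\sim p$. Let $E$ be an independent proposal, possibly absent, with $\mathbb P(E=v)=q(v)$. Suppose that*
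$$r(w)\nu(v)\le q(v)\qquad\text{for all } v \text{ and all } w \text{ with } p(w)>0. \tag{3}$$
*If $E$ is present, accept it with probability $r(D)\nu(E)/q(E)$. Output $E$ if it is accepted, and output $D$ otherwise. Then the output has law $\mu$.*

*Proof.* The probability that $D=w$, $E=v$ and $E$ is accepted equals $(p(w)-\mu(w))_+\,\nu(v)$. This measure has marginals $(p-\mu)_+$ and $(\mu-p)_+$. The output therefore has law $p-(p-\mu)_++(\mu-p)_+=\mu$. $\square$

As in [10, Section 2], the acceptance probability is the derivative of a prescribed product measure with respect to the law of the proposals.

Our construction uses four independent families of *base variables*: a process $(\beta,\gamma,\Gamma)$, a collection of gate bits, independent uniform variables $U_i(t)$ on $[0,1]$, and the vertex variables of Section 2.5. It also uses *swap indicators* $\sigma_{j,x}(t)\in\{0,1\}$.

We call the swap indicators *admissible* if, for each fixed pair $(j,x)$, the sequence $(\sigma_{j,x}(t))_{t\ge0}$ consists of independent fair bits and is independent of the base variables. No condition is placed on the joint law for different pairs.

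**Proposals.** Set $\beta_{-s}=2as$ for $0\le s<R$, and set $\gamma_{-1}=\gamma_0=0$ and $\Gamma_{-1}=\Gamma_0=1$. For $t\ge1$ let
$$A_t=\{z: d(z,\beta_{t-s})\ge2a\text{ for all }1\le s\le R\},$$
$$N_t=\{z: d(z,\beta_{t-s})<4a\text{ for some }1\le s\le R\}.$$
Then
$$n-8a^2\le|A_t|\le n-1,\qquad |N_t|\le 8aR. \tag{4}$$
Given the past of $(\beta,\gamma,\Gamma)$, make three independent draws. Take $\beta_t$ uniform on $A_t$ and $\gamma_t$ uniform on $N_t$. Take $\Gamma_t=\Gamma_{t-1}$ with probability $1/2$, and otherwise take $\Gamma_t$ uniform on $\{1,\dots,g\}$.

The first proposal of walker $i=(j,x,y)$ is
$$D_i(t)=\text{the arc containing }\ \beta_t+\big(2x+(y\oplus\sigma_{j,x}(t))\big)a .$$
If $j=\Gamma_t$, the walker also has a second proposal,
$$E_i(t)=\text{the arc containing }\ \gamma_t+(2x+y)a .$$
These are randomly shifted, equally spaced points, as in systematic sampling [8].

The points $0,a,\dots,(2m-1)a$ are pairwise at distance at least $a$. Hence the first proposals within a group are distinct, and so are the second proposals. Since $d(\beta_t,\beta_{t-s})\ge2a$, we also have
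$$D_i(t)\ne D_i(t-s)\qquad\text{for }1\le s\le \min(R,t), \tag{5}$$
whatever the swap indicators are.

**Gates.** Let $J_t(c)$ be the walker whose second proposal at time $t$ is $c$, with $J_t(c)=\varnothing$ if there is none. This depends only on $(\gamma_t,\Gamma_t)$.

For each arc $c$ and each pair of times $-1\le t<t'\le t+2$, hold a contest using two fair bits $\zeta(c,t,t')$ and $\zeta'(c,t,t')$. All these bits are independent.

- Time $t$ wins if $\zeta(c,t,t')=1$.
- If $J_t(c)\ne J_{t'}(c)$, then time $t'$ wins if $\zeta(c,t,t')=0$.
- If $J_t(c)=J_{t'}(c)$, then time $t'$ wins if $\zeta'(c,t,t')=0$.

For $t\ge1$, the *gate* $(c,t)$ is *open* if $t$ wins all four of its contests for $c$. We say that this gate belongs to the walker $J_t(c)$.

**Lemma 2.5.** *If $(c,t)$ and $(c,t')$ are open gates belonging to different walkers, then $|t-t'|\ge3$. Given the whole process $(\beta,\gamma,\Gamma)$, the gates belonging to any one walker are open independently, each with probability $1/16$.*

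*Proof.* A contest between times belonging to different walkers has exactly one winner, which gives the first claim. Given $(\beta,\gamma,\Gamma)$, each gate requires prescribed values of four distinct fair bits. A bit is used by two gates only if their values of $J$ differ. The gates of one walker therefore use disjoint sets of bits. $\square$

**Acceptance.** Fix $i=(j,x,y)$ and $t\ge1$. Put $\theta=\frac1{2g}+\frac12 1(j=\Gamma_{t-1})$, and for each arc $v$ define
$$p(v)=\frac1{2|A_t|}\sum_{e=0}^1\#\{z\in v: z-(2x+e)a\in A_t\},$$
$$q(v)=\frac{\theta}{16|N_t|}\,\#\{z\in v:z-(2x+y)a\in N_t\}.$$

Start from $C_i(0)=D_i(0)$. For $t\ge1$, obtain $C_i(t)$ from the rule of Lemma 2.4 with these $p$ and $q$, with $\mu=\kappa(C_i(t-1),\cdot)$, and with $D=D_i(t)$. The proposal $E$ is $E_i(t)$ if $j=\Gamma_t$ and the gate $(E_i(t),t)$ is open, and it is absent otherwise. We use $U_i(t)$ to decide acceptance.

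The walker is a visitor at time $t\ge1$ if it accepts its second proposal or if $C_i(t)=C_i(t-1)$. In all other cases, including $t=0$, it is a resident.

**Lemma 2.6.** *For any values of the swap indicators, this rule is well defined and satisfies Conditions 2–4 of Definition 2.3. Every visitor at time $t$ belongs to group $\Gamma_{t-1}$ or $\Gamma_t$. If the swap indicators are admissible, then Condition 1 holds as well.*

*Proof.* We first verify the hypotheses of Lemma 2.4, by induction on $t$. The $R$ points $\beta_{t-s}+2xa$, $1\le s\le R$, lie in distinct arcs. Each is at distance at least $a$ from every point that can define $D_i(t)$, so $p$ vanishes on these arcs. Each of these arcs has $\mu$-mass at least $(a-2)/(n-1)$. Thus $\varepsilon\ge R(a-2)/(n-1)>0$, and
$$\nu(v)\le\frac{|v|}{R(a-2)}.$$

Suppose that $\nu(v)>0$. Then $p(v)<|v|/(n-1)\le|v|/|A_t|$, so there are $z\in v$ and $e\in\{0,1\}$ with $z-(2x+e)a\notin A_t$. Every $z'\in v$ is within distance $a-1$ of $z$, and so $z'-(2x+y)a\in N_t$. By (4), $q(v)\ge\theta|v|/(128aR)$. Consequently
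$$\frac{r(w)\nu(v)}{q(v)}\le\frac{128a}{a-2}\cdot\frac{r(w)}\theta\le\frac{130\,r(w)}{\theta}. \tag{6}$$

Now let $p(w)>0$, and note that $p(w)\le|w|/|A_t|$. There are two cases.

- If $w\ne C_i(t-1)$, then $\mu(w)/p(w)\ge|A_t|/n$, so $r(w)\le8a^2/n$. Since $\theta\ge1/(2a)$, the right side of (6) is at most $2080a^3/n\le2080/13^3<1$.
- If $w=C_i(t-1)$, then $r(w)\le1/(a-1)+8a^2/n\le2/a$. By (5), $w\ne D_i(t-1)$, so the walker accepted its second proposal at time $t-1$. Hence $j=\Gamma_{t-1}$ and $\theta\ge1/2$. The right side of (6) is at most $520/a\le1$.

This proves (3).

A resident occupies its first proposal. Condition 2 follows, and Condition 3 follows from (5) and the definition of the roles.

Next consider a visitor of $c$ at time $t$ that did not accept its second proposal at that time. It has $C_i(t-1)=D_i(t)=c$, so by (5) it accepted $c$ at time $t-1$. Thus for every visitor of $c$ at time $t$, one of the gates $(c,t)$ and $(c,t-1)$ is open and belongs to it. This proves the claim about groups, and Condition 4 follows from Lemma 2.5.

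Finally, suppose that the swap indicators are admissible. Let $\mathcal H_t$ be generated by the following variables up to time $t$: the process $(\beta,\gamma,\Gamma)$, the swap indicators of the pair of $i$, the variables $U_i$, and the states of the gates belonging to $i$. Then $C_i(0),\dots,C_i(t)$ are $\mathcal H_t$-measurable.

By admissibility and Lemma 2.5, given $\mathcal H_{t-1}$, the variables $D$, $E$ and $U_i(t)$ are independent, and the laws of $D$ and $E$ are given by $p$ and $q$. By Lemma 2.4, $C_i(t)$ has conditional law $\kappa(C_i(t-1),\cdot)$. This is Condition 1. $\square$

### 2.5. Existence of a vertex assignment

We now choose vertices within the arcs. Independently for each arc $c$, with $h=|c|-6$, we introduce the following *vertex variables*.

- **Reserved pairs.** For $t\ge-1$, let $O_t=(\xi_t,\xi'_t)$ be independent uniform ordered pairs of distinct vertices of $c$.
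- **Blocked sets.** For $t\ge0$, let $G_t$ be a uniform six-element subset of $c$ containing the entries of $O_{t-1}$, $O_t$ and $O_{t+1}$. Given the reserved pairs, these choices are independent.
- **Phase.** Independently of the above, let $\phi_0$ be uniform on $\mathbb Z_h$. Divide the times $t\ge1$ into consecutive epochs of length $a$. For each epoch draw an independent uniform $\lambda\in\{0,\dots,h-1\}$. Let $\phi_t-\phi_{t-1}$ equal $8$ at the first $\lambda$ times of the epoch and $7$ at the others.

The total increment over an epoch is $7a+\lambda$, which is uniform modulo $h$. Any $R$ consecutive increments contain a whole epoch. Together with the uniformity of $\phi_0$, this gives
$$\phi_t\text{ is uniform on }\mathbb Z_h\text{ and independent of }(\phi_u)_{0\le u<t-R}. \tag{7}$$

Rank the vertices of $c\setminus G_t$ from $0$ to $h-1$ in their order along the arc. A resident of $c$ from group $j$ occupies at time $t$ the vertex of rank $\phi_t-j \bmod h$. A visitor of $c$ occupies $\xi_t$, unless that was its own position at time $t-1$, in which case it occupies $\xi'_t$. This defines $X_i(t)$ for all $2mg$ walkers.

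**Lemma 2.7.** *For any values of the swap indicators, $X$ satisfies (1).*

*Proof.* Only walkers in the same arc can collide. A visitor at time $t$ occupies a vertex of $G_{t-1}\cap G_t\cap G_{t+1}$, which no resident occupies at those three times. Two different visitors cannot collide, by Condition 4. Two residents of one arc at the same time are in different groups by Condition 2, and so they have different ranks because $g\le h$.

It remains to consider a resident from group $j$ at time $t+1$ and a resident from a group $j'\ge j$ at time $t$. Suppose that they occupy the same vertex. The rank of this vertex changes between the two times by an integer $e$ with $|e|\le6$. Writing $\delta\in\{7,8\}$ for the increment of the phase, we obtain
$$(j'-j)+\delta-e\equiv0\pmod h.$$
The left side lies between $1$ and $g+13$, whereas $h\ge a-7=g+14$. This is a contradiction. $\square$

**Lemma 2.8.** *If the swap indicators are admissible, then each $X_i$ is a simple random walk on $K_n$.*

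*Proof.* The arcs and roles of walker $i$ depend only on the first three families of base variables and the swap indicators of its own pair. They are therefore independent of the vertex variables, and we condition on their entire sequence.

We claim that, given the walker's earlier positions, $X_i(t)$ is uniform on $C_i(t)\setminus\{X_i(t-1)\}$, with nothing removed when $t=0$. Write $c=C_i(t)$. There are three cases.

*The walker is a resident at time $t$.* Let $\mathcal P$ be generated by the vertex variables of the other arcs, the pairs $O_u$ with $u\le t-2$, and the variables $(G_u,\phi_u)$ with $u<t-R$. By Condition 3, all earlier positions of the walker are $\mathcal P$-measurable, and $X_i(t-1)\notin c$.

By (7), the collection $(O_{t-1},O_t,O_{t+1},G_t)$, the uniform variable $\phi_t$, and $\mathcal P$ are mutually independent. Given this collection and $\mathcal P$, the vertex $X_i(t)$ is thus uniform on $c\setminus G_t$. The law of the collection is invariant under permutations of $c$, and $\xi_{t+1}\in G_t$. It follows that
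$$\text{given }\mathcal P,\quad (X_i(t),\xi_{t+1})\text{ is a uniform ordered pair of distinct vertices of }c. \tag{8}$$
In particular, $X_i(t)$ is uniform on $c$.

*The walker is a visitor at time $t$ and was a resident of $c$ at time $t-1$.* It moves to $\xi_t$, and the claim is (8) at time $t-1$.

*The walker is a visitor at time $t$ and was not a resident of $c$ at time $t-1$.* Its earlier positions in $c$ depend only on $O_u$ for $u\le t-1$ and on $(G_u,\phi_u)$ for $u\le t-2$. All its earlier positions are therefore independent of $O_t$. If $X_i(t-1)\notin c$, it moves to the uniform vertex $\xi_t$. If $X_i(t-1)\in c$, it moves to each other vertex of $c$ with probability
$$\frac1{|c|}+\frac1{|c|}\cdot\frac1{|c|-1}=\frac1{|c|-1}.$$

This proves the claim. Now take a path $z_0,\dots,z_T$ in $K_n$, with arcs $c_0,\dots,c_T$. By the claim and Condition 1, its probability is
$$\frac{\mathbb P(C_i(0)=c_0)}{|c_0|}\prod_{t=1}^T\frac{\kappa(c_{t-1},c_t)}{|c_t|-1(c_t=c_{t-1})}=\mathbb P(X_i(0)=z_0)\,(n-1)^{-T}.\qquad\square$$

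## 3. Markovian couplings

By Lemmas 2.7 and 2.8, every admissible family of swap indicators gives an avoidance coupling. We now choose the joint law of these indicators so that the coupling is Markovian.

### 3.1. A criterion for the Markov property

Information stored in the positions is overwritten as the walkers move. It is enough to store it twice, so that one copy is always intact.

**Lemma 3.1.** *Let $(Z_t)$ be a time-homogeneous Markov chain on a finite set, and let $X(t)=\Psi(Z_t)$ be an avoidance coupling of $k$ walkers. Suppose that there are $1\le\ell<k$ and maps $f_1,f_2$ such that, almost surely for every $t$,*
$$Z_t=f_1\big(X_1(t),\dots,X_\ell(t)\big)=f_2\big(X_{\ell+1}(t),\dots,X_k(t)\big).$$
*Then the coupling is Markovian.*

*Proof.* The positions $X(0),\dots,X(t)$ carry the same information as $Z_0,\dots,Z_t$. The conditional law of $X_i(t+1)$ given all earlier moves is therefore a fixed function of $i$, $Z_t$ and $X_1(t+1),\dots,X_{i-1}(t+1)$.

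If $i\le\ell$, then walkers $\ell+1,\dots,k$ have not yet moved, and $f_2$ recovers $Z_t$ from the current configuration. If $i>\ell$, then walkers $1,\dots,\ell$ have all moved, and $f_1$ recovers $Z_{t+1}$. In that case the current configuration determines $X_i(t+1)$. $\square$

### 3.2. Coupled swap indicators

Let $S_t$ be the following list:

- the residue of $t$ modulo $a$, the shifts $\beta_{t-R+1},\dots,\beta_t$, and $(\gamma_u,\Gamma_u)$ for $u=t-1,t$;
- for each arc $c$, the variables $O_t$, $O_{t+1}$, $G_t$ and $\phi_t$, the value of $\lambda$ for the current epoch (zero if $t=0$), and the three bits $\zeta(c,u,u')$ with $u\le t<u'$;
- for each walker in groups $\Gamma_{t-1}$ and $\Gamma_t$, the two vertices that it would occupy at time $t$ if its swap indicator at time $t$ were $0$ or $1$.

The list $S_t$ is determined by the base variables and the swap indicators *before* time $t$. It has $O(R+M+m)=O(n^{2/3})$ entries, each with at most $n$ possible values. It therefore takes values in a fixed set $\mathcal S$ with
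$$\log_2|\mathcal S|=O(n^{2/3}\log n). \tag{9}$$

Fix $k$ with $n/(56\log_2n)\le k\le2mg$, and let $L=\lfloor k/4\rfloor$. For large $n$, (9) gives
$$L>2M\qquad\text{and}\qquad2|\mathcal S|\,n^{2M}<2^L.$$
A Hamming ball of radius $2M$ in $\{0,1\}^L$ has at most $(L+1)^{2M}\le n^{2M}$ points. Following Gilbert's greedy construction [6], we can thus choose words $W(s)\in\{0,1\}^L$, $s\in\mathcal S$, one at a time, each at distance more than $2M$ from all earlier words and their complements. The resulting $2|\mathcal S|$ words and complements are pairwise at distance more than $2M$.

Let $\eta_0,\eta_1,\dots$ be independent fair bits, independent of the base variables. Number the pairs $1,\dots,mg$ in their order of moving, and define recursively in $t$
$$\sigma_u(t)=\sigma_{L+u}(t)=\eta_t\oplus W_u(S_t)\quad(1\le u\le L),\qquad\sigma_u(t)=\eta_t\quad(u>2L). \tag{10}$$
For any single pair, $\eta_t$ acts as a one-time pad [11]. Since all pairs share it, their indicators together still reveal $S_t$. Put $Z_t=(S_t,\eta_t)$.

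**Lemma 3.2.** *With the swap indicators (10), the following hold.*

1. *The swap indicators are admissible.*
2. *$X(t)$ is a fixed function of $Z_t$, and $(Z_t)$ is a time-homogeneous Markov chain.*
3. *$Z_t$ is a fixed function of the positions at time $t$ of walkers $1,\dots,2L$. It is also a fixed function of those of walkers $2L+1,\dots,4L$.*

*Proof.* For the first claim, condition on all base variables and on $\eta_0,\dots,\eta_{t-1}$. This fixes $S_t$ and all earlier swap indicators. For each $u$, the indicator $\sigma_u(t)$ is then $\eta_t$ plus a constant, and so it is a fair bit.

For the second claim, $Z_t$ determines all swap indicators at time $t$. The positions of walkers in groups $\Gamma_{t-1}$ and $\Gamma_t$ can then be read from $S_t$. All other walkers are residents by Lemma 2.6. Their positions are determined by the swap indicators, $\beta_t$, and the variables $G_t$ and $\phi_t$.

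To pass from time $t$ to time $t+1$, we reveal:

- $(\beta_{t+1},\gamma_{t+1},\Gamma_{t+1})$, the uniform variables $U_i(t+1)$, and $\eta_{t+1}$;
- the bits $\zeta(c,t+1,\cdot)$ and $\zeta'(c,\cdot,t+1)$;
- for each arc, $O_{t+2}$, $G_{t+1}$, and a new $\lambda$ if an epoch begins.

Given everything revealed earlier, the law of these variables depends only on $S_t$. Together with $S_t$, they determine the gates and the vectors $p$ and $q$ at time $t+1$. The acceptance rule and the vertex assignment need in addition only $X(t)$, which is a function of $Z_t$. Thus $Z_{t+1}$ is a fixed function of $Z_t$ and the newly revealed variables, which proves the Markov property.

For the third claim, define the *reading* of pair $(j,x)$ at time $t$ to be $0$ if
$$X_{(j,x,1)}(t)-X_{(j,x,0)}(t)\in\{1,\dots,3a\}\pmod n,$$
and $1$ otherwise. Suppose that both members are residents. They occupy two different arcs containing points at distance $a$. The displayed difference then lies in $\{1,\dots,3a\}$ if $\sigma_{j,x}(t)=0$, and in $\{-3a,\dots,-1\}$ if $\sigma_{j,x}(t)=1$. Since $6a<n$, the reading equals the swap indicator.

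By Condition 4 there are at most $M$ visitors at any time. The readings of pairs $1,\dots,L$ therefore differ in at most $M$ places from $W(S_t)$ if $\eta_t=0$, and from its complement if $\eta_t=1$. Only one of the words and complements can be this close, so the readings determine $(S_t,\eta_t)$. The same argument applies to pairs $L+1,\dots,2L$. $\square$

### 3.3. Proof of the main result

*Proof of Theorem 2.2.* If $k\le n/(56\log_2n)$, the result is [1, Theorem 7.1], as stated in Section 2.2. Otherwise $k$ lies in the range of Section 3.2, by (2). Run the construction with the swap indicators (10), and keep only the first $k$ walkers.

The indicators are admissible by Lemma 3.2, so Lemmas 2.7 and 2.8 give an avoidance coupling on $K_n$. Since $4L\le k$, Lemma 3.2 verifies the hypotheses of Lemma 3.1 with $\ell=2L$. The coupling is therefore Markovian.

For $K_n^*$ we insert rounds in which every walker rests, as in [1, Section 6]. Replace $(Z_t)$ by the chain that, at each step, independently stays where it is with probability $1/n$ and otherwise makes a step of $Z$. Resting rounds preserve (1). Each walker now stays with probability $1/n$ and moves to each other vertex with probability $(1-1/n)/(n-1)=1/n$. It is thus a simple random walk on $K_n^*$. The new chain is time-homogeneous, and the maps $\Psi,f_1,f_2$ are unchanged, so Lemma 3.1 applies again. $\square$

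## 4. Discussion

Let $k_{\mathrm M}(n)$ be the largest number of walkers in a Markovian avoidance coupling on $K_n$. Theorem 2.2 and the upper bound of [3] give, for large $n$,
$$\lfloor n-300n^{2/3}\rfloor\le k_{\mathrm M}(n)\le\lceil n-\log n\rceil,$$
and the same holds for $K_n^*$. In particular $k_{\mathrm M}(n)/n\to1$. An upper bound of the form $cn$ with $c<1$, as proposed in [1, Section 9] and discussed in [3], therefore fails even for Markovian couplings.

It is not known in general whether a Markovian coupling of $k$ walkers on $n$ vertices implies one with $k-1$ walkers, or one on $n+1$ vertices [3, Section 2.1]. Because Theorem 2.2 covers every $k$ in its range, either implication can fail for large $n$ only when $k>n-300n^{2/3}$.

We have not determined the order of $n-k_{\mathrm M}(n)$. The exponent $2/3$ comes from a balance within our construction. Each arc leaves a bounded number of vertices vacant on average, for a total of order $n/a$. Each round also produces about $a^2$ returns to recently proposed arcs, and the $n/a$ arcs can each host at most one visitor. This forces $a^3=O(n)$.

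The storage argument has room to spare, since it can hold a number of bits linear in $n$. A construction that serves returning walkers more efficiently, while keeping a small state and free swap indicators, would therefore improve the bound. It remains open whether a Markovian coupling can have only polylogarithmically many vacant vertices.
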